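# The ball quotient uniformization of cubic surfaces over the Eisenstein integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli space of nodal complex cubic surfaces is an arithmetic quotient of the 4-ball. Achter extended this identification to $\mathbb Z[\omega,1/6]$, where $\omega^2+\omega+1=0$. We treat the two remaining primes. At 2, the GIT moduli space is isomorphic to the minimal compactification of the unitary Shimura variety. At 3, the period map contracts the special fibre to one superspecial point. We show that it becomes an isomorphism again, between explicit open subsets, when the target is replaced by Krämer's resolution. Cubic surfaces in characteristic 3 are thereby uniformized by an exceptional divisor $\mathbb P^4$, through an explicit formula. We also determine the exact locus of indeterminacy.

## 1. Introduction

### 1.1. Known results

Put $\mathcal O=\mathbb Z[\omega]$ and $K=\mathbb Q(\omega)\subset\mathbb C$. Let $\Gamma$ be the unitary group of the unimodular Hermitian $\mathcal O$-lattice of signature $(4,1)$.

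Allcock, Carlson and Toledo [ACT] and Dolgachev, van Geemen and Kondō [DGK] proved that the moduli space of complex cubic surfaces with at most nodes is $\mathbb B^4/\Gamma$. The isomorphism extends to the GIT and Baily–Borel compactifications. It lifts to marked surfaces and to surfaces with a line. The construction in [ACT] attaches to the surface $F=0$ the intermediate Jacobian of the threefold
$$X_F:\ y^3=F.$$
The construction in [DGK] uses a K3 surface whose transcendental Hodge structure is a half twist of this one. For later results over $\mathbb C$, see [Zh], [GKS] and [ABL].

The best arithmetic results that I know are the following.

* Kudla and Rapoport [KR] showed that the period map is defined over $K$. They conjectured that it extends over $\mathcal O[1/3]$ (see [Ac1, §1.2]).
* Achter [Ac1] proved that it extends to an open immersion over $\mathcal O[1/6]$, and to a homeomorphism from the space of stable surfaces onto the Shimura variety. He also extended it to semistable surfaces over that ring. His approach through K3 surfaces [Ac2] likewise inverts 6.
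* Ciurca [Ci] constructed intermediate Jacobians of smooth cubic threefolds over $\mathbb Z$ and proved their Torelli theorem in characteristic 2. This gives the existence of the period map for smooth cubic surfaces at the prime 2.

### 1.2. The spaces

Let $R$ be the ring of $\mathrm{SL}_4$-invariants of quaternary cubic forms over $\mathcal O$. Write
$$M^{\rm sm}\subset M\subset\overline M=\operatorname{Proj}R$$
for the smooth locus, the stable locus and the GIT quotient. The stable surfaces are those with at most nodes [Mu, §1.14]. Let $\mathcal M^{\rm sm}$ be the stack of smooth cubic surfaces.

Let $\mathcal S$ be the Pappas stack over $\mathcal O$. It classifies triples $(A,\iota,\lambda)$, where $(A,\lambda)$ is a principally polarized abelian scheme of dimension 5 and $\iota$ is an $\mathcal O$-action on which the Rosati involution is conjugation. On $\operatorname{Lie}A$ one requires, for $\alpha\in\mathcal O$,
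$$\det(T-\iota(\alpha))=(T-\alpha)^4(T-\bar\alpha),\qquad \wedge^2(\iota(\alpha)-\alpha)=0,\qquad \wedge^5(\iota(\alpha)-\bar\alpha)=0.$$
Let $S$ be its coarse space, so that $S(\mathbb C)=\mathbb B^4/\Gamma$. Its minimal compactification $\overline S$ is the normalization in $S$ of the minimal compactification of the Siegel moduli space. Over $\mathcal O[1/3]$, let $Z\subset S$ be the locus of triples having as a direct factor an elliptic curve of signature $(1,0)$.

The Krämer stack $\mathcal S^{\rm Kr}$ classifies in addition a rank 4 local direct summand $\mathcal H\subset\operatorname{Lie}A$. One requires $\mathcal O$ to act on $\mathcal H$ through the structure map, and on $\operatorname{Lie}A/\mathcal H$ through its conjugate. Its coarse space is $S^{\rm Kr}$. Away from 3 we have $\mathcal S^{\rm Kr}=\mathcal S$.

### 1.3. New results

**Theorem A.** *Over $\mathcal O[1/3]$, the period map extends to an isomorphism $\overline M\cong\overline S$. It carries $M$ onto $S$ and $M^{\rm sm}$ onto $S\setminus Z$. On the smooth locus it is induced by an open immersion of stacks $\mathcal M^{\rm sm}\hookrightarrow\mathcal S'$, where $\mathcal S'$ is the rigidification of $\mathcal S$ by the scalar automorphisms $\mathcal O^\times$.*

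The main result concerns the prime 3. Consider the supersingular elliptic curve
$$E:\ u^2=z^3-z$$
over $\mathbb F_3$, with $\omega$ acting by $z\mapsto z+1$. With the diagonal action and the product polarization, $E^5$ defines a point $s_0$ of $S$.

The element $\omega$ acts trivially on $\operatorname{Lie}E^5$, so every hyperplane is an allowed $\mathcal H$. Thus the fibre of $\mathcal S^{\rm Kr}\to\mathcal S$ over $E^5$ is $P=\mathbb P^4$. We give the hyperplane $\ker(\sum q_i\,du_i)$ the coordinates $(q_1:\dots:q_5)$. The image of $P$ is an irreducible component of $S^{\rm Kr}_{\mathbb F_3}$. Let $N$ be the union of the other components.

Call a cubic form in characteristic 3 *nondegenerate* if it is geometrically equivalent to a form
$$F_a=x_1x_2x_3+x_1x_2x_4+x_1x_3x_4+x_2x_3x_4+\sum_{i=1}^4a_ix_i^3 .$$
The degenerate forms are the zeros of one invariant of degree 8 (§5). They define a closed subset $D\subset\overline M_{\mathbb F_3}$.

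**Theorem B.**

1. *The period map extends to an isomorphism of $\mathcal O$-schemes*
$$M\setminus D\ \cong\ S^{\rm Kr}\setminus N .$$
2. *The fibre of $S^{\rm Kr}\setminus N$ in characteristic 3 is the image of $P\setminus\{\sum q_i^2=0\}$. The point $q$ corresponds to the cubic surface*
$$\Big(\sum_{i=1}^5q_i^2\Big)^3(x_1x_2x_3+x_1x_2x_4+x_1x_3x_4+x_2x_3x_4)=\sum_{i=1}^4q_i^6x_i^3. \tag{1}$$
3. *The domain of definition of the rational period map $\overline M\dashrightarrow\overline S$ is exactly $\overline M\setminus D$. This map contracts $\overline M_{\mathbb F_3}\setminus D$ to $s_0$.*

Part (3) shows that one must invert 3 in Theorem A and must remove $D$ in part (1). Both theorems lift to marked surfaces and to surfaces with a line (Corollary 8.1).

Base change to $\mathbb C$ gives back the uniformization of [ACT] and [DGK], which is an input to the proof. The new content of Theorem A is the isomorphism at the prime 2. I know of no earlier result like Theorem B.

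The method is to reduce everything to a comparison of two discrete valuations (§3), in the spirit of Matsusaka and Mumford [MMu]. Away from 3 we compare them using the tangent cone of the theta divisor, an idea taken from Beauville [Be] and also used in [Ci]. At 3 we compute the stable reduction of the Matsumoto–Terasoma curve, by the method used for $p$-cyclic covers of the line in [Le] and [Ma].

## 2. Results used from the literature

**(F1) Invariant theory** [Se]. The ring $R$ is finitely generated, and its formation commutes with flat base change. The semistable locus surjects onto $\overline M$, and closed invariant subsets of it have closed image. Geometric points of $M$ are projective equivalence classes of stable surfaces. A semistable surface over a complete discretely valued field has a semistable model after a finite extension.

**(F2) Characteristic zero** [ACT], [DGK, §9], [KR, §§5, 9], [Zh]. The intermediate Jacobian of $X_F$, with the action of the deck group, defines an open immersion $\mathcal M^{\rm sm}_K\to\mathcal S'_K$. The induced map of coarse spaces extends to an isomorphism $\overline M_K\cong\overline S_K$. It identifies $M_K$ with $S_K$, and $M_K^{\rm sm}$ with $S_K\setminus Z_K$.

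**(F3) Integral models** [Pa], [Kr, Theorem 4.5 and its proof], [BHKRY, §2.3]. The stacks $\mathcal S$ and $\mathcal S^{\rm Kr}$ are flat over $\mathcal O$ and smooth over $\mathcal O[1/3]$. The first is normal and the second is regular. Over a point in characteristic 3 where $\omega$ acts trivially on the Lie algebra, the fibre $\mathbb P^4$ of $\mathcal S^{\rm Kr}\to\mathcal S$ maps onto a component of the special fibre. It meets the union of the other components along a smooth quadric in $\mathbb P^4$.

**(F4) Compactification** [FC, V.2], [Ho, §2], [BHKRY, §3]. The scheme $\overline S$ is normal, flat and projective over $\mathcal O$, and contains $S$ as an open subset. Over $\mathcal O[1/3]$ its geometric fibres are irreducible, and $\overline S\setminus S$ is the closure of its generic fibre. These last two properties are inherited from the toroidal compactification. Over $\mathcal O[1/3]$ that compactification is smooth and proper, has geometrically connected generic fibre and smooth boundary, and surjects onto $\overline S$.

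**(F5) Fano surfaces.** For a family of smooth cubic threefolds over any base, the scheme of lines is smooth and projective, with geometrically connected fibres of dimension 2. Each fibre $\Phi$ has $h^1(\Phi,\mathcal O_\Phi)=5$. Locally on the base, the relative tangent bundle is isomorphic to the tautological rank 2 subbundle. These statements hold in all characteristics [AK, §§1, 4].

In characteristic zero, $\operatorname{Alb}\Phi$ is the intermediate Jacobian, and the image of the difference map $\Phi\times\Phi\to\operatorname{Alb}\Phi$ is a theta divisor [CG].

**(F6) The Prym description** [MT, §§2.2–2.3]. In characteristic zero, let $\ell$ be a line on a general cubic surface $F=0$. Let $C$ be the normalization of the curve of lines of $X_F$ meeting $\ell$. Let $j$ be the involution exchanging two lines that lie in a common plane with $\ell$. Then $C$ has genus 10, and the intermediate Jacobian is $\operatorname{im}(1-j)\subset\operatorname{Jac}C$, compatibly with the deck group. Its polarization is half of the one induced from $\operatorname{Jac}C$.

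**(F7) Automorphisms** [MMo], [DD]. In every characteristic, a smooth cubic threefold has finitely many projective automorphisms, and a general cubic surface has no nontrivial automorphism.

## 3. Comparing models by a valuation

Fix a prime $\mathfrak p$ of $\mathcal O$. Let $W$ be the completed strict henselization of $\mathcal O$ at $\mathfrak p$, with fraction field $L$ and residue field $k$.

Closures of graphs commute with flat base change, and being an isomorphism descends along faithfully flat maps. So the isomorphisms of schemes in Theorems A and B may be checked over each $W$.

The ring $R_W$ is the intersection of $R_L$ with the polynomial ring over $W$. Hence it is normal, and $R_W\otimes k$ embeds in a polynomial ring over $k$. Thus $\overline M_W$ is normal and its special fibre is integral. Let $v$ be the corresponding discrete valuation of the function field of $\overline M_L=\overline S_L$.

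**Lemma 3.1.** *Let $H\subset\overline M_L$ be a nonempty closed subset of pure codimension one.*

1. *Its closure $\overline H\subset\overline M_W$ is the zero set of a homogeneous $g\in R_W$ of positive degree with nonzero reduction.*
2. *Let $Y$ be a normal integral $W$-scheme of finite type whose generic fibre is a nonempty open subset of $\overline M_L\setminus H$. Suppose that $Y_k$ is irreducible and defines the valuation $v$. Then the inclusion of generic fibres extends to a morphism $Y\to\overline M_W\setminus\overline H$.*
3. *This morphism is an isomorphism if $Y$ is affine and $Y_L=\overline M_L\setminus H$.*

*Proof.* The ring $R_L$ is factorial, because $\mathrm{SL}_4$ is connected and has no nontrivial characters. So $H$ is the zero set of an invariant $g$, which we scale to be integral with nonzero reduction. The zero set of $g$ in $\overline M_W$ has pure codimension one and does not contain the irreducible special fibre. It is therefore $\overline H$.

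Thus $\overline M_W\setminus\overline H$ is affine. By normality its coordinate ring is
$$\{\,b\in\Gamma(\overline M_L\setminus H,\mathcal O_{\overline M_L}) : v(b)\ge0\,\}.$$
Each such $b$ is regular in codimension one on $Y$, hence regular on $Y$. This proves (2). In case (3), the same ring is also the coordinate ring of $Y$. ∎

A *test ring* is a complete discrete valuation ring $V$ dominating $W$, with algebraically closed residue field $\kappa$. Every algebraically closed extension of $k$ occurs as $\kappa$. A cubic form over $V$ is *generic* if its reduction maps to the generic point of $\overline M_k$.

**Lemma 3.2.** *Let $Y$ be $\overline S_W$ or $S^{\rm Kr}_W$. Suppose that the period point of some generic form extends to $\operatorname{Spec}V\to Y$, and that the closed point maps to the generic point $\zeta$ of a component of $Y_k$. Then this component defines the valuation $v$.*

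*Proof.* The local homomorphism from the valuation ring of $v$ to $V$ is injective, since $V$ is flat over $W$. So the function field embeds in $\operatorname{Frac}V$. The valuation ring of $v$ and $\mathcal O_{Y,\zeta}$ are both valuation rings of this field dominated by $V$. Each equals the intersection of the field with $V$. ∎

## 4. Proof of Theorem A

In this section we work over $\mathcal O[1/3]$. Let $T$ be the scheme of smooth quaternary cubic forms. The threefolds $X_F$ form a smooth family over $T$. Let $\Phi\to T$ be its relative Fano surface.

Every geometric fibre of $\Phi$ has first Betti number 10, by smooth proper base change. It also has $h^1(\mathcal O)=5$ by (F5). So its Picard scheme is smooth of dimension 5. Since $T$ is reduced, $\operatorname{Pic}^0_{\Phi/T}$ is an abelian scheme [Kl, Proposition 9.5.20].

Its dual $\mathcal A$ has the Albanese varieties as fibres, and the deck group acts on it. The principal polarization extends from $T_K$ because $T$ is normal [FC, I.2.7]. The conditions defining $\mathcal S$ hold by flatness. We obtain a morphism $T\to\mathcal S$.

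The next proposition can also be deduced from the Torelli theorem in [Ci]. We give a direct proof.

**Proposition 4.1.** *Let $V$ be a test ring and let $F\in T(V)$. Suppose that $(\mathcal A_\kappa,\lambda)$ is defined over an algebraically closed field $\kappa_0$ with $k\subset\kappa_0\subset\kappa$. Then the surface $F_\kappa=0$ is defined over $\kappa_0$, up to projective equivalence.*

*Proof.* Write $X_F\subset\mathbb P(\Lambda)$ with $\Lambda=V^5$. Choose a section of $\Phi$ over $V$, and let $\alpha:\Phi\to\mathcal A$ be the Albanese map.

The module $\Omega=H^0(\Phi,\Omega^1_{\Phi/V})$ is free of rank 5. There are two maps
$$\Lambda^\vee\to\Omega,\qquad \alpha^*:(\operatorname{Lie}\mathcal A)^\vee\to\Omega,$$
the first given by (F5). After tensoring with $\kappa$, both have injective composite to $H^0(\Phi_\kappa,\Omega^1)$. For the first, this holds because the lines cover $X_\kappa$, as they do in characteristic zero, and so span $\mathbb P^4$. For the second, it is Igusa's theorem that the Albanese map is injective on 1-forms [Ig].

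Hence both maps are isomorphisms. This identifies $\operatorname{Lie}\mathcal A$ with $\Lambda$. At a point $[\ell]\in\Phi_\kappa$, the differential $d\alpha$ is injective, and its image is the 2-dimensional subspace underlying $\ell$.

Let $\Theta\subset\mathcal A$ be the closure of the theta divisor $\alpha(\Phi)-\alpha(\Phi)$ of the generic fibre. Then $\Theta_\kappa$ is a symmetric effective divisor inducing $\lambda$. It contains $\alpha(\Phi_\kappa)-\alpha([\ell])$ for every $\ell$. Its projectivized tangent cone at $0$ is therefore a hypersurface in $\mathbb P(\Lambda_\kappa)$ containing every line of $X_\kappa$. So $X_\kappa$ is one of its irreducible components.

The symmetric effective divisors inducing $\lambda$ are translates of one another by points of order dividing 2. They are all defined over $\kappa_0$, and so are the components of their tangent cones at $0$. Thus $X_\kappa$ is defined over $\kappa_0$.

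By (F7) its projective automorphisms are also defined over $\kappa_0$. The surface $F_\kappa=0$ is the section of $X_\kappa$ by the hyperplane fixed pointwise by the deck group. ∎

**The compactifications.** Apply Proposition 4.1 to a generic form $F$. Let $s\in S_k$ be the image of the closed point. Let $\kappa_0$ be the algebraic closure of $k(s)$ in $\kappa$. The triple $(\mathcal A_\kappa,\iota,\lambda)$ is defined over $\kappa_0$, so the surface is too.

Since $F$ is generic, $\kappa_0$ has transcendence degree at least 4 over $k$. Thus $s$ is the generic point of the irreducible fourfold $\overline S_k$. By Lemma 3.2, $\overline S_k$ defines $v$.

Cover $\overline S_W$ by nonvanishing loci of sections of ample line bundles, each meeting the special fibre. These loci are affine. By Lemma 3.1, each maps isomorphically onto an open subset of $\overline M_W$. The maps agree on the generic fibre, so they glue to a proper, quasi-finite, birational morphism $\overline S_W\to\overline M_W$. The target is normal, so this is an isomorphism.

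**The strata.** By (F2), it suffices to show that each of the following four closed sets is the closure of its generic fibre.

* For $\overline S\setminus S$, this is (F4).
* For $\overline M\setminus M$, use the Hilbert–Mumford criterion. In suitable coordinates, a non-stable form over $k$ involves only monomials of nonnegative weight for some nontrivial diagonal one-parameter subgroup. A lift involving the same monomials is non-stable. It is semistable if its reduction is.
* The set $M\setminus M^{\rm sm}$ is cut out by the discriminant, which is nonzero in every characteristic.
* The set $Z$ is the image of the product of the moduli stacks of signatures $(1,0)$ and $(3,1)$, and this product is smooth over $\mathcal O[1/3]$. Its map to $\mathcal S$ is proper, because factors of an abelian variety with good reduction have good reduction.

**The stacks.** The morphism $T\to\mathcal S$ factors through $[T/\mathrm{GL}_4]$. This stack is a $\mu_3$-gerbe over $\mathcal M^{\rm sm}$, and $\mu_3$ acts on $X_F$ by deck transformations. We obtain a morphism $\varphi:\mathcal M^{\rm sm}\to\mathcal S'$ of smooth separated Deligne–Mumford stacks of relative dimension 4.

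By (F2), $\varphi$ is étale in characteristic zero. By (F7), $\mathcal M^{\rm sm}\to M^{\rm sm}$ is an isomorphism near the generic point of each closed fibre. The composite $\mathcal M^{\rm sm}\to\mathcal S'\to S$ is an open immersion there, so $\varphi$ is unramified there.

The Jacobian determinant of $\varphi$ therefore vanishes at no point of codimension one. Hence $\varphi$ is étale everywhere.

The diagonal $\mathcal M^{\rm sm}\to\mathcal M^{\rm sm}\times_{\mathcal S'}\mathcal M^{\rm sm}$ is now finite étale. Its target is flat over $\mathcal O[1/3]$, and it has degree one over $K$ by (F2). So it is an isomorphism. Thus $\varphi$ is an étale monomorphism, that is, an open immersion. This proves Theorem A. ∎

## 5. Cubic forms in characteristic 3

In this section the ground field is algebraically closed of characteristic 3. The normal form and the open orbit below are known [Ch], [CW], [DD]. We prove what we need.

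A *critical point* of a cubic form $F$ is a point of $\mathbb P^3$ where all four partial derivatives vanish. Euler's relation reads $\sum x_i\partial_iF=0$. So a critical point need not lie on the surface. In a chart $x_j=1$, the critical points of $F$ are those of the dehomogenized polynomial. Adding the cube of a linear form to $F$ changes no derivative.

**Lemma 5.1.** *A form is nondegenerate if and only if it has exactly five critical points, no four of them coplanar. The degenerate forms are the zeros of an irreducible invariant $J$. Nondegenerate forms are stable.*

*Proof.* Consider a critical point of $F_a$. If one coordinate vanishes, then the pairwise products of the other three vanish, so it is a coordinate point. Otherwise the equations say that $\sum_{j\ne i}1/x_j=0$ for all $i$, so it is $(1:1:1:1)$. All five of these points are critical.

Conversely, suppose that $F$ has exactly five critical points, no four coplanar. Move them, in any chosen order, to these standard positions. The four coordinate points force all coefficients of $x_i^2x_j$ with $i\neq j$ to vanish. The fifth point forces the four squarefree monomials to have the same coefficient. This coefficient is nonzero, since the critical locus is finite. Hence $F$ is equivalent to some $F_a$.

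The space of cubic forms modulo cubes has dimension 16. The stabilizer in $\mathrm{GL}_4$ of the common class of the $F_a$ permutes the five points, so it is finite. The orbit of this class is therefore open and affine, and its complement is a hypersurface.

Each component of the complement is defined by a homogeneous $\mathrm{SL}_4$-invariant. If there were two components, a ratio of powers of their equations would be a nonconstant $\mathrm{GL}_4$-invariant rational function. The dense orbit rules this out. This gives $J$.

All stabilizers in $\{J\ne0\}$ are finite, so all $\mathrm{SL}_4$-orbits there are closed. These forms are therefore stable. ∎

Let $p$ be a vector representing a critical point. The symmetric Hessian matrix of $F$ at $p$ kills $p$. Its adjugate is therefore $\delta(p)\,pp^{\mathsf T}$ for a scalar $\delta(p)$. If $p_j=1$, then $\delta(p)$ is the Hessian determinant in the chart $x_j=1$. When $\delta(p)\ne0$, put
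$$c(p)=\frac{F(p)}{\delta(p)^3}.$$
This does not depend on the vector chosen, because $\delta(tp)=t\,\delta(p)$. Replacing $F$ by $F\circ g$ multiplies all these numbers by $(\det g)^{-6}$.

For $F_a$ we have $\delta=2=-1$ at the coordinate points and $\delta=16=1$ at $(1,1,1,1)$. The five values of $c$ are thus
$$-a_1,\quad -a_2,\quad -a_3,\quad -a_4,\quad 1+a_1+a_2+a_3+a_4,$$
and their sum is 1. Together with the proof of Lemma 5.1, this gives the following.

**Lemma 5.2.** *Let $F$ be nondegenerate, and let $c_1,\dots,c_5$ be the values of $c$ at its critical points, in any order. Then $\sum c_j\ne0$, and $F$ is equivalent to $F_a$ with $a_i=-c_i/\sum_jc_j$.* ∎

Since $\delta\neq0$, the critical points form a finite étale cover of $\{J\ne0\}$. So $I=1/\sum c_j$ is an invertible function on $\{J\ne0\}$. It is homogeneous of degree 8 in $F$, hence a constant times a positive power of $J$. This is the invariant mentioned in the introduction.

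The hypersurface $J=0$ is defined over $\mathbb F_3$. By (F1), its semistable points have closed image $D$ in $\overline M_{\mathbb F_3}$. The geometric points of $\overline M_{\mathbb F_3}\setminus D$ are the classes of nondegenerate surfaces.

## 6. The period of a generic surface at 3

Now let $\mathfrak p=(\pi)$ with $\pi=\omega-1$. Since $\pi^2=-3\omega$, we have $3/\pi^2\equiv-1\pmod\pi$.

**Proposition 6.1.** *There are a test ring $V$ and a generic form $F$ over $V$ with the following properties.*

1. *The intermediate Jacobian of $X_F$ extends to a point $(\mathcal A,\iota,\lambda,\mathcal H)\in\mathcal S^{\rm Kr}(V)$.*
2. *The special fibre of $(\mathcal A,\iota,\lambda)$ is $E^5$.*
3. *The reduction $q\in P(\kappa)$ of $\mathcal H$ satisfies*
$$(q_1^6:\dots:q_5^6)=(c_1:\dots:c_5),$$
*where the $c_i$ are the numbers attached to $F_\kappa$ in §5.*

*Proof.* We replace $V$ by finite extensions whenever necessary.

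**Step 1: a normal form.** Consider the forms
$$F=t_0x_0^2+t_1x_1^2+2at_1^2x_0+2bt_0^2x_1+G(t_0,t_1), \tag{2}$$
where $G$ is a binary cubic.

This family dominates $\overline M_k$. Indeed, every cubic surface contains a line, which we may take to be $\ell:t_0=t_1=0$. A form vanishing on $\ell$ is $t_0Q_0(x)+t_1Q_1(x)$ plus terms of degree at least 2 in $t$. For a general such form, the pencil $\langle Q_0,Q_1\rangle$ is spanned by two squares, so we may assume $Q_i=x_i^2$. Adding suitable linear forms in $t$ to $x_0$ and $x_1$ then gives (2).

Choose $a$, $b$ and the four coefficients of $G$ in a test ring $V$, with residues algebraically independent over $k$. Then $F$ is generic. In the chart $t_0=1$, $t_1=t$, we have
$$F=(x_0+at^2)^2+t\,(x_1+b/t)^2+h(t),\qquad h(t)=G(1,t)-a^2t^4-\frac{b^2}{t}. \tag{3}$$

The reduction of $t^2h'(t)$ is a quintic with nonzero constant term. It is separable, as one sees by specializing to $G=0$. By Hensel's lemma, $h'$ has five roots $\tau_1,\dots,\tau_5\in V^\times$ with distinct residues, and each $h''(\tau_i)$ is a unit. Each $h(\tau_i)$ is also a unit, because the constant term of $h$ has residue transcendental over the field generated by the other residues, and does not occur in $h'$.

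The substitution in (3) has Jacobian 1. So the five critical points of the nondegenerate form $F_\kappa$ are given by $t=\tau_i$, with both squares in (3) equal to zero. The Hessian determinant there is $4\tau_ih''(\tau_i)$. Thus, in $\kappa$,
$$c_i=\frac{h(\tau_i)}{\big(4\tau_ih''(\tau_i)\big)^3}. \tag{4}$$

**Step 2: the curve.** A plane through $\ell$ in $\mathbb P^4$ is given by fixing $t$ and $y$. By (3), its residual conic in $X_F$ is
$$(x_0+at^2)^2+t\,(x_1+b/t)^2=y^3-h(t).$$
For $t\ne0$, this conic is singular exactly when $y^3=h(t)$. Its two components are then distinguished by a square root of $-t$. Since $\sqrt{-1}\in V$, the curve of (F6) is the smooth projective model of
$$C:\ y^3=r(x),\qquad r(x)=h(x^2).$$
Its involution is $j(x,y)=(-x,y)$. The deck group is generated by $\sigma(x,y)=(x,\omega y)$.

The cover $C\to\mathbb P^1_x$ is totally ramified over the ten zeros of $r$ and over $0$ and $\infty$. The form
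$$\eta=dx/y$$
vanishes to order 1 at the first ten points and to order 4 at the last two. It has no other zeros or poles.

The regular differentials in its $\sigma$-eigenspace are therefore spanned by $x^{-1}\eta$, $\eta$ and $x\eta$. Among them, only the multiples of $\eta$ are anti-invariant under $j$. So $\eta$ spans the one-dimensional eigenspace in the cotangent space of $A=\operatorname{im}(1-j)$. The four-dimensional eigenspace in $\operatorname{Lie}A$ is $\ker\eta$.

**Step 3: ten elliptic components.** Let $\xi$ be one of the ten elements $\pm\sqrt{\tau_i}$. They have distinct residues. We have $r'(\xi)=0$, and
$$r(\xi)=h(\tau_i),\qquad r''(\xi)=4\tau_ih''(\tau_i)$$
are units. Choose $\mu,\rho_\xi,y_\xi\in V$ with
$$\mu^2=\pi^3,\qquad \rho_\xi^2=\frac{2r(\xi)}{r''(\xi)},\qquad y_\xi^3=r(\xi),$$
and with $\rho_{-\xi}=-\rho_\xi$ and $y_{-\xi}=y_\xi$. Substitute
$$x=\xi+\mu\rho_\xi u,\qquad y=y_\xi(1+\pi z).$$
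The equation of $C$ becomes
$$z^3+\frac3\pi z^2+\frac3{\pi^2}z=\frac{r(\xi+\mu\rho_\xi u)-r(\xi)}{\pi^3\,r(\xi)}. \tag{5}$$
The Taylor coefficients of $r$ at the unit $\xi$ lie in $V$. So for the Gauss valuation in $u$, equation (5) is integral and reduces to
$$z^3-z=u^2 .$$

Hence this Gauss valuation has a unique extension $w_\xi$ to the function field of $C$, and the residue field of $w_\xi$ is $\kappa(E)$. The ten valuations are distinct, since $x$ has a different residue at each. The automorphism $\sigma$ sends $z$ to $1+\omega z$, so it acts on $E$ by $z\mapsto z+1$. The involution $j$ exchanges $w_\xi$ and $w_{-\xi}$, preserving the coordinates $(u,z)$.

Let $\mathcal C$ be a regular semistable model of $C$ over $V$. Any divisorial valuation centred at a closed point of $\mathcal C$ is reached by finitely many blow-ups of regular points, so it has rational residue field. Therefore each $w_\xi$ belongs to a component $E_\xi$ of $\mathcal C_\kappa$.

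These ten components account for the whole arithmetic genus 10. So they are smooth, all other components are rational, and the dual graph is a tree. Consequently $\operatorname{Jac}C$ extends to a principally polarized abelian scheme $\mathcal J$. Its special fibre is $\prod_\xi E_\xi$ with the product polarization. Its cotangent space is $H^0(\mathcal C,\omega_{\mathcal C/V})$, which reduces to $\bigoplus_\xi H^0(E_\xi,\Omega^1)$.

**Step 4: the Prym variety.** The subvariety $A$ also has good reduction. Let $\mathcal A$ be its abelian model.

The composite of $\mathcal A\to\mathcal J$ with $1-j:\mathcal J\to\mathcal A$ is multiplication by 2. So the kernel of $\mathcal A\to\mathcal J$ is the kernel of $\mathcal A[2]\to\mathcal J[2]$. This is a generically injective map of finite étale group schemes, so it is injective. Thus $\mathcal A$ is an abelian subscheme of $\mathcal J$.

Its special fibre is the image of $1-j$, which is the product of the five antidiagonals in $E_\xi\times E_{-\xi}$. The induced polarization on each antidiagonal is twice the principal one. By (F6), $(\mathcal A_\kappa,\lambda)$ is $E^5$ with the product polarization.

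The element $\omega$ acts diagonally by $\sigma$ or by $\sigma^{-1}$. These two actions are conjugate under $(u,z)\mapsto(\sqrt{-1}\,u,-z)$. Applied to all five factors, this automorphism acts trivially on $P$, so the distinction is immaterial. This proves (2).

Let $\mathcal H$ be the intersection of $\ker\eta$ with $\operatorname{Lie}\mathcal A$. It is a direct summand. Krämer's conditions hold for it because they hold on the generic fibre. This proves (1).

**Step 5: the hyperplane.** In the coordinates at $\xi$,
$$\frac{\eta}{\mu}=\frac{\rho_\xi}{y_\xi}\cdot\frac{du}{1+\pi z}.$$
On $E$, the form $du=dz/u$ is a nonzero invariant differential. Hence $\eta/\mu$ generates $\omega_{\mathcal C/V}$ at the generic point of every $E_\xi$.

Some scalar multiple of $\eta/\mu$ is a primitive element of $H^0(\mathcal C,\omega_{\mathcal C/V})$. That multiple has nonzero reduction on some $E_\xi$, so the scalar is a unit. Thus $\eta/\mu$ is itself primitive, and it reduces to $\sum_\xi(\rho_\xi/y_\xi)\,du_\xi$.

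Choose square roots $\xi_i=\sqrt{\tau_i}$, and let $q_i\in\kappa^\times$ be the residue of $\rho_{\xi_i}/y_{\xi_i}$. On the product of the antidiagonals, the reduction of $\eta/\mu$ restricts to $2\sum_iq_i\,du_i$. So $\mathcal H_\kappa$ is the point $(q_1:\dots:q_5)$. Finally, by (4),
$$q_i^6=\frac{8\,r(\xi_i)^3}{r''(\xi_i)^3\,r(\xi_i)^2}=\frac{8\,r(\xi_i)}{r''(\xi_i)^3}=8c_i$$
in $\kappa$. This proves (3). ∎

## 7. Proof of Theorem B

By Theorem A and §3, we may work over $W$ at the prime $(\pi)$.

**The quadric.** By (F3), the preimage of $N$ in $P$ is a smooth quadric $Q$. It is stable under the automorphisms of $(E^5,\iota,\lambda)$, which include all permutations and sign changes of the factors.

A nondegenerate quadratic form in five variables that is preserved up to scalars by all sign changes is diagonal. Invariance up to scalars under permutations then makes its coefficients equal. So
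$$Q=\Big\{\sum q_i^2=0\Big\}.$$
The special fibre of $S^\circ=S^{\rm Kr}_W\setminus N$ is therefore the image of $P\setminus Q$.

Define a morphism
$$\gamma:P\setminus Q\to\overline M_k,\qquad q\mapsto[F_a],\quad a_i=-\frac{q_i^6}{(\sum_jq_j^2)^3}.$$
This is the surface (1). In characteristic 3 we have $(\sum q_j^2)^3=\sum q_j^6$. So by §5, the image of $\gamma$ is $\overline M_k\setminus D$. The fibres of $\gamma$ are finite, because a surface determines the unordered collection of numbers $c_i/\sum c_j=q_i^6/\sum q_j^6$.

**The valuation.** Take $F$ and $q$ as in Proposition 6.1. By Lemma 5.2, $q\notin Q$ and
$$\gamma(q)=[F_\kappa]. \tag{6}$$
Since $F$ is generic, $q$ lies over the generic point of $P$. By Lemma 3.2, the special fibre of $S^\circ$ defines $v$.

**Parts (1) and (2).** Choose a section $f$ of an ample line bundle on $\overline S_W$ with $f(s_0)\ne0$. Let $H\subset\overline S_L=\overline M_L$ be its zero set on the generic fibre.

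Let $Y\subset S^\circ$ be the preimage of $\{f\ne0\}$. It contains the whole special fibre of $S^\circ$, since that fibre lies over $s_0$. Lemma 3.1 gives a morphism
$$Y\to\overline M_W\setminus\overline H. \tag{7}$$
It glues with the isomorphism $S_L\cong M_L$ to a morphism $\psi:S^\circ\to\overline M_W$.

By separatedness, $\psi$ sends the $V$-point of Proposition 6.1 to the $V$-point $[F]$. So by (6), the composite
$$P\setminus Q\longrightarrow S^\circ_k\xrightarrow{\ \psi\ }\overline M_k$$
agrees with $\gamma$ at the generic point. Hence it equals $\gamma$.

It follows that $\psi$ is quasi-finite and that its image is $M_W\setminus D$. It is also separated and birational, and its target is normal. By Zariski's main theorem it is an open immersion. This proves (1) and (2).

**Part (3).** By part (1) and Theorem A, the period map to $\overline S$ is defined on $\overline M\setminus D$. It sends $\overline M_{\mathbb F_3}\setminus D$ to $s_0$.

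Let $g$ be the invariant defining $\overline H$. By (7), its reduction $\bar g$ vanishes at no nondegenerate form. The zero set of $\bar g$ is thus a hypersurface contained in the irreducible hypersurface $J=0$. The two are equal, so $D\subset\overline H$.

Suppose that the period map were defined at some $x\in D$. It is constant on a dense subset of the special fibre, so it would send $x$ to $s_0$. It would then send a neighbourhood of $x$ into $\{f\ne0\}$. But every neighbourhood of $x$ meets $H$, and $H$ maps into $\{f=0\}$. This contradiction completes the proof. ∎

## 8. Consequences

Marked cubic surfaces form a Galois cover of $M_K$ with group $W(E_6)$. Level $\sqrt{-3}$ structures give a Galois cover of $S_K$ with group $\mathrm O_5(\mathbb F_3)/\{\pm1\}\cong W(E_6)$. As in [DGK, §2], define the marked versions of all our schemes by normalizing in these covers. Using the intermediate cover for $W(D_5)$ gives the versions for surfaces with a line.

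**Corollary 8.1.** *The isomorphisms of schemes in Theorem A and Theorem B(1) lift to $W(E_6)$-equivariant isomorphisms of the marked spaces. They also lift to the spaces of surfaces with a line.*

*Proof.* The two covers are geometrically connected, and are equivariantly isomorphic over $\mathbb C$ [ACT], [DGK]. The equivariant isomorphism is unique, because $W(E_6)$ has trivial centre. It therefore descends to $K$. Now take normalizations. ∎

**Corollary 8.2.** *Let $V\supset\mathcal O$ be a complete discrete valuation ring with algebraically closed residue field of characteristic $p>0$. Let $\Sigma$ be a smooth cubic surface over $\operatorname{Frac}V$, with associated triple $(A,\iota,\lambda)$.*

1. *Suppose $p\ne3$. Then $\Sigma$ has potential reduction with at most nodes if and only if $A$ has potentially good reduction. It has potentially smooth reduction if and only if, in addition, the reduced triple lies outside $Z$.*
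2. *Suppose $p=3$. Then $\Sigma$ has potentially nondegenerate reduction if and only if $(A,\iota,\lambda)$ has potential reduction $E^5$ and the four-dimensional eigenspace of $\operatorname{Lie}A$ reduces to a point $q$ with $\sum q_i^2\ne0$. The reduction of $\Sigma$ is then the surface (1). Its number of nodes is the number of vanishing $q_i$.*

*Proof.* By (F1), the specialization of $[\Sigma]$ in $\overline M$ is the class of the reduction of a semistable model. By semistable reduction of abelian varieties, the specialization of the period point in $\overline S$ lies in $S$ exactly when $A$ has potentially good reduction. In that case the saturated eigenspace gives the specialization in $S^{\rm Kr}$. Now apply Theorems A and B.

For the last assertion, the singular points of a nondegenerate surface are its critical points with $c_i=0$. They are nodes, because $\delta\ne0$ there. ∎
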